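\documentclass[12pt,twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Tight maps and holomorphicity, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamlet proved that a tight map from an irreducible Hermitian symmetric space other than the Poincar\'e disc into a classical one is holomorphic or antiholomorphic. We give a short proof based on a parity argument with restricted roots. It uses no classification, and it applies without change to exceptional and reducible codomains.
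\end{abstract}

\maketitle

\section{Introduction}
Let $\rho\colon\cX_1\rightarrow\cX_2$ be a totally geodesic map between Hermitian symmetric spaces of noncompact type, with K\"ahler forms $\omega_1$ and $\omega_2$. Since $\rho$ sends geodesic triangles to geodesic triangles, we have
\begin{equation}\label{tight}
\sup_{\Delta\subset\cX_1}\int_\Delta\rho^*\omega_2\leq\sup_{\Delta\subset\cX_2}\int_\Delta\omega_2,
\end{equation}
where $\Delta$ runs over the oriented geodesic triangles. The map is called \emph{tight} when the two sides of \eqref{tight} agree.

The notion is due to Burger, Iozzi and Wienhard \cite{BIW09}. Its interest comes from maximal representations of surface groups, each of which preserves a tightly embedded subspace \cite{BIW10}. In \cite{BIW09} nonholomorphic tight maps from the Poincar\'e disc were found, and the question was raised whether any other irreducible domain admits one. The answer is no.

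\begin{thm}\label{main}
Let $\cX_1$ and $\cX_2$ be Hermitian symmetric spaces of noncompact type, with $\cX_1$ irreducible and not the Poincar\'e disc. Then every tight map $\rho\colon\cX_1\rightarrow\cX_2$ is holomorphic or antiholomorphic.
\end{thm}

For classical irreducible $\cX_2$ this is the main theorem of Hamlet's paper \cite{H14}. He uses the classification of tight holomorphic maps \cite{H13} to reduce to the domains $\mathfrak{su}(2,1)$, $\mathfrak{sp}(4,\mathbb{R})$ and $\mathfrak{sp}(4,\mathbb{R})\oplus\mathfrak{su}(1,1)$. He then computes branchings of their representations, and treats $\mathfrak{so}^*(2p)$ by a further argument. The exceptional codomains were completed by Hamlet and Okuda \cite{HO}, with one method for each of the two spaces. When $\cX_1$ is a ball the statement also follows from the rigidity of maximal representations of complex hyperbolic lattices, proved with Higgs bundles in \cite{KM} and \cite{CM}.

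The purpose of this paper is to give one short argument for all domains and codomains. Beyond the basic theory of symmetric spaces it needs two classical facts, namely the shape of the restricted root system and the value of the right hand side of \eqref{tight}. No earlier result on tight maps is used. The same argument handles reducible domains.

\begin{thm}\label{bonus}
Let $\rho\colon\cX_1\rightarrow\cX_2$ be a tight map between Hermitian symmetric spaces of noncompact type. On each irreducible factor of $\cX_1$ other than the Poincar\'e disc, $\rho$ is holomorphic or antiholomorphic.
\end{thm}

For domains without disc factors this is due to Hamlet and Pozzetti \cite[Theorem 1.1]{HP}.

\subsection{Outline of the paper and the proof}
Section 2 fixes notation and states the two classical facts.

In section 3 we observe that, outside the case of the disc, the two largest eigenvalues of a long coroot in a nontrivial representation are consecutive.

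Section 4 contains the main point. The map $\rho$ sends a maximal flat of $\cX_1$ linearly into a maximal flat of $\cX_2$. We bound the left hand side of \eqref{tight} by $\pi$ times the number of coordinates of this linear map that are odd multiples of a single coordinate of the domain. For a tight map all coordinates must then be of this kind.

In section 5 we put the two together. If the largest of the odd multiples is $n$, then a long coroot of the domain acts on the Lie algebra of the codomain with largest eigenvalue $2n$, while its odd eigenvalues are at most $n$. Section 3 gives $2n-1\leq n$, so $n=1$. The pullbacks of the metric and of the K\"ahler form are then scaled by the same factor up to sign, which forces (anti-) holomorphicity.

Some of the ideas have precedents. That tight discs have odd weights goes back to \cite{BIW09}; see also \cite[Theorems 6.1 and 6.2]{H14}. Playing this off against two consecutive weights is Hamlet's idea, carried out for $\mathfrak{sp}(4,\mathbb{R})$ and $\mathfrak{su}(2,1)$ in \cite[Theorems 6.3 and 6.5]{H14}. Eigenvalues in the adjoint representation are used for $\mathfrak{e}_{6(-14)}$ in \cite{HO}, and testing tightness by pairing with the complex structure is as in \cite[Lemma 8.1]{BIW09}. What replaces the classifications and the case analysis here is Theorem \ref{odd}, together with the uniform Lemma \ref{consecutive}.

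\section{Preliminaries}
Let $\cX$ be a Hermitian symmetric space of noncompact type and of rank $r$. Write $\fg=\fk+\fp$ for the Cartan decomposition of its Lie algebra at a base point, $\theta$ for the Cartan involution, and $X^*:=-\theta X$. The complex structure on $\fp$ is $J=\ad Z$, with $Z$ central in $\fk$. On each irreducible factor we scale the metric so that the minimum of the holomorphic sectional curvature is $-1$. (For an irreducible codomain the scale has no effect on tightness.) The metric extends to an invariant form $\langle\cdot,\cdot\rangle$ on $\fg$ which is a multiple of the Killing form on each simple factor, and
\begin{equation}\label{omega}
\omega(X,Y)=\langle JX,Y\rangle=\langle Z,[X,Y]\rangle\qquad\text{for }X,Y\in\fp.
\end{equation}

Totally geodesic maps $\cX_1\rightarrow\cX_2$ that preserve base points correspond to homomorphisms $\fg_1\rightarrow\fg_2$ that commute with the Cartan involutions \cite[Chapter II]{Sa}. We write $\rho$ for both. The map is equivariant and its differential at the base point is $\rho|_{\fp_1}$, so it is holomorphic, respectively antiholomorphic, exactly when $\rho J=J\rho$, respectively $\rho J=-J\rho$, on $\fp_1$.

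The first classical fact is the description of the restricted roots by Harish-Chandra and Moore, together with the polydisc theorem; see \cite{Mo}, \cite{Wo} or \cite[Chapter V, \S4]{He}.

\begin{thm}\label{roots}
Every maximal abelian subspace $\fa\subset\fp$ has a basis $H_1,\dots,H_r$, with dual basis $e_1,\dots,e_r$, such that the following hold.
\begin{enumerate}
\item Each restricted root has the form $\pm2e_j$, $\pm e_j\pm e_k$ $(j\neq k)$ or $\pm e_j$. All the $\pm2e_j$ are roots. If $\cX$ is irreducible, so are all the $\pm e_j\pm e_k$.
\item The root space $\fg_{2e_j}$ is spanned by a single vector $E_j$, and
\[
[E_j,E_j^*]=H_j,\qquad JH_j=E_j+E_j^*,\qquad\langle H_j,H_k\rangle=4\delta_{jk}.
\]
\end{enumerate}
\end{thm}

The second is due to Domic and Toledo \cite{DT} for classical spaces and to Clerc and \O rsted \cite{CO} in general. The reducible case follows from the irreducible one by adding over the factors.

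\begin{thm}\label{area}
The supremum of $\int_\Delta\omega$ over the oriented geodesic triangles $\Delta\subset\cX$ equals $\pi r$.
\end{thm}

We will need to know how $Z$ pairs with the root spaces.

\begin{lma}\label{pairing}
We have $\langle Z,E_j\rangle=1$ for all $j$, and $\langle Z,\fg_\alpha\rangle=0$ for every root $\alpha$ that is not one of the $\pm2e_j$.
\end{lma}
\begin{proof}
For $X\in\fg_\alpha$ and any $j$,
\[
\alpha(H_j)\langle Z,X\rangle=\langle Z,[H_j,X]\rangle=\langle JH_j,X\rangle=\langle E_j+E_j^*,X\rangle.
\]
The right hand side vanishes unless $\alpha=\pm2e_j$. Choosing $j$ with $\alpha(H_j)\neq0$ gives the second claim. For $X=E_j$ we get $2\langle Z,E_j\rangle=\langle E_j^*,E_j\rangle$, and this equals $2$ because $4=\langle H_j,[E_j,E_j^*]\rangle=2\langle E_j,E_j^*\rangle$.
\end{proof}

\section{Representation theory}
The assumption that the domain is not the disc enters only through the next lemma.

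\begin{lma}\label{consecutive}
Let $\cX$ be irreducible and not the Poincar\'e disc. Let $V$ be a finite dimensional representation of $\fg$ on which $H_1$ is diagonalizable with largest eigenvalue $m>0$. Then $m-1$ is also an eigenvalue of $H_1$ on $V$.
\end{lma}
\begin{proof}
By Theorem \ref{roots} the eigenvalues of $\ad H_1$ on $\fg$ are among $0,\pm1,\pm2$. Let $\fu$ be the sum of the eigenspaces for $1$ and $-1$. It is nonzero. Indeed, if $r\geq2$ then $e_1+e_2$ is a root, and if $r=1$ then $e_1$ is a root, since otherwise $\dim\cX=1+\dim\fg_{2e_1}=2$ and $\cX$ would be the disc.

As $\fu$ is the odd part of a $\mathbb{Z}/2$-grading of $\fg$, the subspace $\fu+[\fu,\fu]$ is an ideal. Since $\fg$ is simple, $\fu+[\fu,\fu]=\fg$.

Let $V_t$ denote the $t$-eigenspace of $H_1$. Then $\fu V_m\subset V_{m+1}+V_{m-1}=V_{m-1}$. If $V_{m-1}$ were zero, then $\fu$, and hence all of $\fg$, would annihilate $V_m$. This is impossible, since $H_1$ acts on $V_m$ by $m\neq0$.
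\end{proof}

\section{Criteria for tightness}
\subsection{Discs}
\begin{defi}
We call $E\in\fg$ a \emph{disc element} if $[[E,E^*],E]=2E$.
\end{defi}

The nonzero disc elements are the nilpositive elements of what are usually called Cayley triples. Each $E_j$ is a disc element, and so is any sum of distinct $E_j$. If $P$ and $N$ are disc elements such that $P,P^*$ commute with $N,N^*$, then $P+N$ and $P-N$ are disc elements.

Let $E$ be a disc element and put $H=[E,E^*]$. Then $H\in\fp$ and $[H,E^*]=-2E^*$. Since $\theta Z=Z$ we have $\langle Z,E^*\rangle=-\langle Z,E\rangle$, so \eqref{omega} gives
\begin{equation}\label{toledo}
\omega(H,E+E^*)=\langle Z,2E-2E^*\rangle=4\langle Z,E\rangle.
\end{equation}

\begin{lma}\label{bound}
Every disc element $E\in\fg$ satisfies $|\langle Z,E\rangle|\leq r$.
\end{lma}
\begin{proof}
The triple $(E,H,E^*)$ defines a homomorphism $\mathfrak{sl}(2,\mathbb{R})\rightarrow\fg$ commuting with the Cartan involutions, and hence a totally geodesic map $f$ from the Poincar\'e disc $\mathbb{D}$ to $\cX$. Applying \eqref{toledo} in both $\mathbb{D}$ and $\cX$ shows that $f^*\omega=\langle Z,E\rangle\,\omega_{\mathbb{D}}$. By \eqref{tight} and Theorem \ref{area} we get $\pi|\langle Z,E\rangle|\leq\pi r$.
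\end{proof}

\subsection{Counting odd coordinates}
Let $\rho\colon\cX_1\rightarrow\cX_2$ be any totally geodesic map, and let $r_1,r_2$ be the ranks. Choose maximal abelian subspaces $\fa_1\subset\fp_1$ and $\fa_2\subset\fp_2$ with $\rho(\fa_1)\subset\fa_2$. We write $H_i,e_i,E_i$ for the data of Theorem \ref{roots} in $\fg_1$, and $H'_j,e'_j,E'_j$ for those in $\fg_2$. Define linear forms $\lambda_j$ on $\fa_1$ by
\[
\rho(A)=\sum_{j=1}^{r_2}\lambda_j(A)H'_j,
\]
and for $1\leq i\leq r_1$ put
\[
I_i:=\{\,j:\lambda_j\text{ is an odd integer multiple of }e_i\,\}.
\]
The sets $I_i$ are pairwise disjoint subsets of $\{1,\dots,r_2\}$.

\begin{thm}\label{odd}
For every $i$ we have $|\langle Z_2,\rho(E_i)\rangle|\leq|I_i|$.
\end{thm}
\begin{proof}
Write $I=I_i$. Since $[\rho(A),\rho(E_i)]=2e_i(A)\rho(E_i)$ for all $A\in\fa_1$, the element $\rho(E_i)$ is a sum of root vectors of $\fg_2$ whose roots $\alpha$ satisfy $\alpha\circ\rho=2e_i$ on $\fa_1$. Each such root is of one of two types:
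\begin{enumerate}
\item[(a)] $\alpha=\pm2e'_j$ or $\alpha=\pm e'_j\pm e'_k$, with all indices in $I$;
\item[(b)] $\alpha=\pm e'_j$ or $\alpha=\pm e'_j\pm e'_k$, with no index in $I$.
\end{enumerate}
Here $j\neq k$. Indeed, $\pm2\lambda_j=2e_i$ forces $j\in I$, and $\pm\lambda_j=2e_i$ forces $j\notin I$. If $\pm\lambda_j\pm\lambda_k=2e_i$, then $j\in I$ if and only if $k\in I$.

Write $\rho(E_i)=P+Q$, where $P$ collects the terms of type (a) and $Q$ those of type (b), and set $N:=\sum_{j\notin I}E'_j$. By Lemma \ref{pairing},
\[
\langle Z_2,P\rangle=\langle Z_2,\rho(E_i)\rangle,\qquad\langle Z_2,N\rangle=r_2-|I|.
\]

Let $\alpha$ be of type (a) and let $\beta$ be any root with no index in $I$. The absolute values of the coefficients of $\pm\alpha\pm\beta$ add up to at least three, so $\pm\alpha\pm\beta$ is neither a root nor zero. Hence $P$ and $P^*$ commute with $Q$, $Q^*$, $N$ and $N^*$.

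It follows that $\rho(H_i)=[P,P^*]+[Q,Q^*]$, where the second term commutes with $P$. The roots occurring in $P$ take the value $2$ on $\rho(H_i)$, so
\[
[[P,P^*],P]=[\rho(H_i),P]=2P.
\]
Thus $P$ is a disc element. So is $N$, and therefore so are $P+N$ and $P-N$. Lemma \ref{bound}, applied to these two, gives
\[
|\langle Z_2,\rho(E_i)\rangle|+(r_2-|I|)\leq r_2.\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}
We keep the notation of the previous section.

\begin{proof}[Proof of Theorem \ref{main}]
The bilinear forms $\langle\rho X,\rho Y\rangle$ and $\omega_2(\rho X,\rho JY)$ on $\fp_1$ are invariant under $\fk_1$. Both are symmetric, the second because of invariance under $Z_1$. Since $\fk_1$ acts irreducibly on $\fp_1$, there are real constants $s$ and $c$ with
\[
\langle\rho X,\rho Y\rangle=s\langle X,Y\rangle,\qquad\rho^*\omega_2=c\,\omega_1.
\]
By \eqref{toledo} and Lemma \ref{pairing} we have $c=\langle Z_2,\rho(E_i)\rangle$ for every $i$.

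\emph{Step 1: the coordinates are odd.}
By Theorem \ref{area}, tightness means that $|c|\,r_1=r_2$. Theorem \ref{odd} and the disjointness of the $I_i$ give
\begin{equation}\label{count}
r_2=\sum_{i=1}^{r_1}|\langle Z_2,\rho(E_i)\rangle|\leq\sum_{i=1}^{r_1}|I_i|\leq r_2.
\end{equation}
So equality holds throughout. In particular $|I_1|=|c|$, and every index $j$ lies in some $I_i$. Putting $n_j:=\lambda_j(H_1)$ we obtain
\begin{equation}\label{shape}
\rho(H_1)=\sum_jn_jH'_j,\quad\text{with $|c|$ of the $n_j$ odd and the rest zero.}
\end{equation}

\emph{Step 2: the odd coordinates are $\pm1$.}
Let $n=\max_j|n_j|$ and suppose that $n>0$. By Theorem \ref{roots} the eigenvalues of $\ad\rho(H_1)$ on $\fg_2$ are among $0$, $\pm2n_j$, $\pm n_j\pm n_k$ and $\pm n_j$, and the largest is $2n$. By \eqref{shape} a number $\pm n_j\pm n_k$ is odd only if one of $n_j,n_k$ is zero. Hence every odd eigenvalue is at most $n$. On the other hand, Lemma \ref{consecutive}, applied to the representation $\ad\circ\rho$ of $\fg_1$ on $\fg_2$, shows that $2n-1$ is an eigenvalue. Thus $2n-1\leq n$, that is, $n=1$.

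\emph{Step 3: holomorphicity.}
We now know that $|c|$ of the $n_j$ equal $\pm1$ and that the rest are zero. Hence
\[
4s=\langle\rho(H_1),\rho(H_1)\rangle=4\sum_jn_j^2=4|c|.
\]
Choose $\epsilon=\pm1$ with $s=\epsilon c$. For all $X\in\fp_1$,
\[
\|\rho JX-\epsilon J\rho X\|^2=2s\|X\|^2-2\epsilon\,\omega_2(\rho X,\rho JX)=2(s-\epsilon c)\|X\|^2=0.
\]
So $\rho$ is holomorphic if $\epsilon=1$ and antiholomorphic if $\epsilon=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bonus}]
Let $\cY_1,\dots,\cY_l$ be the irreducible factors of $\cX_1$. Choose the data of Theorem \ref{roots} factor by factor, numbered so that $H_1$ belongs to the factor $\cY$ under consideration. The Lie algebras of different factors commute, so by \eqref{omega} the form $\rho^*\omega_2$ has no mixed terms. As above we get $\rho^*\omega_2=\sum_kc_k\,\omega_{\cY_k}$, with $c_k=\langle Z_2,\rho(E_i)\rangle$ whenever $E_i$ belongs to $\cY_k$. A geodesic triangle in a product is the same thing as a choice of one, possibly degenerate, in each factor. By Theorem \ref{area} the left hand side of \eqref{tight} is therefore
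\[
\pi\sum_k|c_k|\operatorname{rank}\cY_k=\pi\sum_{i=1}^{r_1}|\langle Z_2,\rho(E_i)\rangle|.
\]
Tightness again gives \eqref{count}, and hence \eqref{shape} with $c$ the constant of $\cY$. Steps 2 and 3 use tightness only through \eqref{shape}, so they apply to the restriction of $\rho$ to $\cY$.
\end{proof}

For the disc, Step 1 remains valid and Step 2 fails. The irreducible representation $\mathfrak{sl}(2,\mathbb{R})\rightarrow\mathfrak{sp}(2p,\mathbb{R})$ has coordinates $|n_j|=1,3,\dots,2p-1$. For $p\geq2$ it gives the nonholomorphic tight maps found in \cite{BIW09}.

\end{document}
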